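\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Length preserving rewriting fails\\ in Euclidean Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holt, Rees and their collaborators have solved the word problem in many Artin
groups by free reduction together with length preserving rules that involve few
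generators, and have asked whether length preserving rewriting can succeed in
every Artin group. We show that no method of this local kind can. In each
irreducible Euclidean Artin group with at least 22 generators, allow every
length non-increasing relation of every proper standard parabolic subgroup, and
any finite number of further length non-increasing relations. Then some
non-empty word representing the identity cannot be shortened at all. In type
$\widetilde A_n$ with $n\ge 19$ this remains true when the left hand side of a
rule may be a product of any bounded number of words from proper standard
parabolic subgroups.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be an Artin group with standard generating set $S$. By a \emph{rule} we
mean a pair $u\to v$ of words over $S\cup S^{-1}$ with $u=_Gv$ and $|v|\le|u|$.
Free reductions and length preserving rewrites are rules. A word is
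\emph{proper} if, for some $s\in S$, it contains neither $s$ nor $s^{-1}$. The
\emph{parabolic length} of a word is the least number of proper words of which
it is a concatenation. We prove the following.

\begin{theorem}\label{thm:main}
Let $G$ be an Artin group and $\cR$ a set of rules for $G$. Suppose that either
\begin{itemize}
\item[(i)] $G$ has type $\widetilde A_n$, $\widetilde B_n$, $\widetilde C_n$ or
$\widetilde D_n$ with $n\ge21$, and all but finitely many of the left hand sides
in $\cR$ are proper; or
\item[(ii)] $G$ has type $\widetilde A_n$ with $n\ge19$, and the left hand sides
in $\cR$ have bounded parabolic length.
\end{itemize}
Then there is a non-empty word $w_0$ with $w_0=_G1$ such that every word derived
from $w_0$ by rules of $\cR$ has length $|w_0|$. In particular, $\cR$ does not
solve the word problem in $G$.
\end{theorem}

No regularity or computability is required of $\cR$, and its rules may be
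applied in any order. The proper standard parabolic subgroups of these groups
are exactly those of spherical type. So the theorem applies even if we are given
complete knowledge of the geodesics of all spherical Artin groups. It also
passes to larger groups.

\begin{corollary}\label{cor:main}
Suppose that the Artin group $G'$ has a standard parabolic subgroup that is
irreducible Euclidean with at least $22$ generators. Let $\cR$ be a set of rules
for $G'$, all but finitely many of whose left hand sides are words in standard
parabolic subgroups of spherical type. Then $\cR$ does not solve the word
problem in $G'$.
\end{corollary}

Tits \cite{Tits} showed that words in a Coxeter group can be reduced without
ever being lengthened, by moves that involve two generators at a time. Chermak
\cite{Chermak} proved a counterpart for words representing the identity in
2-dimensional Artin groups. Holt and Rees \cite{HR12,HR13} introduced length
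preserving $\tau$-moves which, with free reduction, take any word to a geodesic
in Artin groups of large and sufficiently large type. Their method was extended
to 3-free groups in \cite{BCMW}, to the groups of type $(2,3,n)$ in \cite{HR23},
and to groups with no $A_3$ or $B_3$ subdiagram in \cite{BCHMR}. Each move in
these systems is a composite of length preserving moves on two generators. The
articles \cite{HR12,BCMW,HR23} cover the Euclidean types $\widetilde A_2$,
$\widetilde C_2$ and $\widetilde G_2$ respectively, so some lower bound on the
rank is needed in Theorem~\ref{thm:main}.

The introduction of \cite{BCHMR} poses two questions. The first is whether every
Artin group has soluble word problem. A positive answer, using a categorical
action, is given in \cite[Corollary 1.3]{OpenAI}. The second is whether length
preserving rewrites and free reduction always suffice. Some restriction on the
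rewrites is implicit here, since otherwise a single one could replace any word
representing $1$ by a word $s^ms^{-m}$. The natural way to continue the work
above would be to add rules for $A_3$, for $B_3$, and then for each larger
spherical type. Theorem~\ref{thm:main} shows that this programme cannot succeed,
whatever those rules are.

The closest earlier negative results that we know of concern braid groups.
Dehornoy \cite{Dehornoy} found trivial braid diagrams with no removable pair of
crossings. Vernitski \cite{Vernitski} gives braids that cannot be simplified
monotonically by the braid relations, and discusses moves on a bounded number of
strands. Any such word is removed by a single spherical rule, so it is no
obstacle to the systems considered here. Our device of placing two families of
strands in separate layers, and counting the crossings between the layers, goes
back at least to Paterson and Razborov \cite{PR}.

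We should say what is not proved. Finitely many irreducible Euclidean types are
left undecided, and we have not optimised the bounds on $n$. Theorem~\ref{thm:main}
does not exclude rules of unbounded parabolic length. Nor does it settle
Property~H of \cite{DG}, whose moves may lengthen a word, or the automaticity of
Artin groups.

Section~\ref{sec:notation} fixes notation and lists the results that we quote.
Section~\ref{sec:states} gives lower bounds for the number of crossings between
the two layers. Section~\ref{sec:word} constructs $w_0$ and a set $\cW$ of words
of the same length. In Section~\ref{sec:proofs} we show that $\cW$ is closed
under rewriting. The following example shows the idea.

\begin{example}\label{eg:idea}
In the 4-strand braid group let $z=\sigma_3^{-1}\sigma_1$. The word $\sigma_2^m$
twists the two inner strands. The word $z\sigma_2^mz^{-1}$ twists the two outer
strands in a different layer, so the two elements commute. To see this by length
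preserving moves, we first apply
\[ \sigma_1\sigma_2^m\sigma_1^{-1}\to\sigma_2^{-1}\sigma_1^m\sigma_2, \]
and then use
$\sigma_2^m\sigma_3^{-1}\sigma_2^{-1}\to\sigma_3^{-1}\sigma_2^{-1}\sigma_3^m$
and $\sigma_3\sigma_1\to\sigma_1\sigma_3$. The first move carries a strand across
the \emph{whole} of a twist. We shall use wider twists, so that carrying a strand
across only part of one costs extra letters. In a Euclidean group the strands lie
on a circle, and we let each twist travel round that circle. Then no admissible
rule can contain the whole of it.
\end{example}

\section{Notation}\label{sec:notation}

Let $G$ and $\cR$ be as in Theorem~\ref{thm:main}. Put $N=n+1$ in type
$\widetilde A_n$ and $N=n$ otherwise, and define
\[ p=\lfloor N/2\rfloor,\qquad q=\lceil N/2\rceil,\qquad
   k=\lfloor p/2\rfloor,\qquad l=\lfloor q/2\rfloor . \]
So $10\le p\le q\le p+1$. We fix positive integers $J,K$ such that every left
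hand side in $\cR$ has length at most $J$ or parabolic length less than $K$. In
case (i) we take $K=2$. Then
\begin{equation}\label{eq:size}
(p-5)(q-5)>20+4K\eta,
\end{equation}
where $\eta=0$ in type $\widetilde A$ and $\eta=1$ in the other types.

We write the coordinates of $\R^N$ as $a_1,\dots,a_p,b_1,\dots,b_q$, and call the
$a_i$ \emph{red} and the $b_j$ \emph{blue}. The \emph{roots} are the following
linear forms, up to sign. In every type we take the differences of two distinct
coordinates. In types $\widetilde B,\widetilde C,\widetilde D$ we also take the
\emph{extra roots}: the sums of two distinct coordinates, together with each
coordinate in type $\widetilde B$, and twice each coordinate in type
$\widetilde C$. The \emph{walls} are the hyperplanes $\alpha=m$, for $\alpha$ a
root and $m\in\Z$. They form the reflection arrangement $\cH$ of the Coxeter
group of $G$.

Given a starting chamber, a word determines a gallery in which each letter
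crosses one wall. It also determines a path in the complement
$\cM(\cH)\subset\C^N$ of the complexified walls. The real part of this path
follows the gallery. At a crossing of the wall $\alpha=m$, the sign of $\im\alpha$
agrees with the direction in which $\re\alpha$ is moving if the letter is
positive, and disagrees if it is negative. We use three known results.

\begin{itemize}
\item[(F1)] Two words are equal in $G$ if and only if their paths end in the same
chamber and are homotopic in $\cM(\cH)$, relative to base points in the end
chambers \cite{vdL}. The same holds for finite reflection arrangements.
\item[(F2)] An Artin monoid embeds in its Artin group \cite{Paris}.
\item[(F3)] Call a word in the $p$-strand braid group \emph{split} if it omits one
of the generators $\sigma_1,\dots,\sigma_{p-1}$ and its inverse. Malyutin's twist
number $\omega$ \cite{Malyutin} is a real function on this group that vanishes on
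split words, takes the value $m$ on the $m$-th power $\Delta^{2m}$ of the full
twist, and satisfies $|\omega(xy)-\omega(x)-\omega(y)|\le1$. So a product of $r$
split words can equal $\Delta^{2m}$ only if $|m|\le r-1$.
\end{itemize}

Suppose that $\cH'\subset\cH$ is again a reflection arrangement. The letters of a
word that cross walls of $\cH'$, with their signs, spell a word in the Artin group
of $\cH'$. We call it the \emph{projection} to $\cH'$. Since
$\cM(\cH)\subset\cM(\cH')$, words that are equal in $G$, and are read from the same
chamber, have projections that are equal in that group.

The walls crossed by a proper word belong to a finite reflection group, so no two
of them are parallel. Hence:
\begin{equation}\label{eq:parallel}
\text{a word that crosses $K$ parallel walls has parabolic length at least $K$.}
\end{equation}

\section{States and clean states}\label{sec:states}

\subsection{Definitions}

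The roots $a_i-a_{i'}$ are \emph{red} and the roots $b_j-b_{j'}$ are \emph{blue}.
The roots $a_i-b_j$ and all extra roots are \emph{mixed}. We use the same three
words for the corresponding walls and for the letters that cross them. The red
walls form an arrangement of type $\widetilde A_{p-1}$ and the blue walls one of
type $\widetilde A_{q-1}$. So each word has a \emph{red projection} and a
\emph{blue projection}.

The \emph{state} of a point $x$ that lies on no mixed wall is the integer vector
$Y=(Y_\alpha)$, indexed by the mixed roots, with $Y_\alpha=\lceil\alpha(x)\rceil$.
Let $d$ be the $\ell^1$ distance between states. A red or blue letter does not
change the state, and a mixed letter changes one entry by $\pm1$. So a word
leading from state $Y$ to state $Y'$ has at least $d(Y,Y')$ mixed letters. If it
has exactly that many, then every entry changes monotonically along it.

We call $a_{k+1}$ and $b_{l+1}$ the red and blue \emph{runners}. Let $e,e'$ be the
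corresponding unit vectors of $\R^N$. Let $\varepsilon=(\alpha(e))$ and
$\varepsilon'=(\alpha(e'))$, again indexed by the mixed roots. Translation by $e$
adds $\varepsilon$ to the state. The $\ell^1$ norms of $\varepsilon$ and
$\varepsilon'$ are $q+E$ and $p+E$, where $E$ is the sum of $\alpha(e)$ over the
extra roots.

\begin{definition}[Clean and standard states]
Let $\kappa\in\{0,K\}$. A state $Y$ is \emph{red $\kappa$-clean} if
$Y-\kappa\varepsilon$ is invariant under all permutations of the red coordinates.
It is \emph{blue $\kappa$-clean} if $Y-\kappa\varepsilon'$ is invariant under all
permutations of the blue coordinates. Let $R$ and $B$ be the states of points with
\begin{align}
&0<b_1<\dots<b_l<a_1<\dots<a_p<b_{l+1}<\dots<b_q<\tfrac12,\label{eq:R}\\
&0<a_1<\dots<a_k<b_1<\dots<b_q<a_{k+1}<\dots<a_p<\tfrac12,\label{eq:B}
\end{align}
respectively. The \emph{standard} red and blue $\kappa$-clean states are
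$R^\kappa=R+\kappa\varepsilon$ and $B^\kappa=B+\kappa\varepsilon'$.
\end{definition}

The states $R$ and $B$ agree at all extra roots. At $a_i-b_j$, the entry of $R$ is
$1$ if $j\le l$ and $0$ otherwise, while the entry of $B$ is $0$ if $i\le k$ and
$1$ otherwise. Hence
\begin{equation}\label{eq:D}
D:=d(R,B)=kl+(p-k)(q-l)=\tfrac12\bigl(pq+(p-2k)(q-2l)\bigr)\le\tfrac12(pq+1).
\end{equation}

The translates by $\kappa e$ of the walls $a_i=a_{i'}$ will be called the
\emph{red $\kappa$-walls}. They form a finite braid arrangement. The projection of
a word to this arrangement is a $p$-strand braid word, its \emph{red
$\kappa$-braid}. Throughout, statements about red have blue counterparts with the
same proofs.

\begin{lemma}\label{lem:clean}
Let $z$ be a word with no mixed letter, read in the state $Y$.
\begin{itemize}
\item[(i)] If, for every $i\ne k+1$, the word $z$ crosses the red $\kappa$-wall of
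the pair $\{i,k+1\}$, then $Y$ is red $\kappa$-clean.
\item[(ii)] If $Y$ is not red $\kappa$-clean, then the red $\kappa$-braid of $z$ is
split.
\end{itemize}
\end{lemma}

\begin{proof}
Join $i$ to $i'$ if $z$ crosses the red $\kappa$-wall of $\{i,i'\}$. If $x$ is the
crossing point, then $x$ has state $Y$ and $x-\kappa e$ is fixed by the
transposition of $a_i$ and $a_{i'}$. So that transposition fixes
$Y-\kappa\varepsilon$. If the graph is connected, then these transpositions
generate the symmetric group and $Y$ is red $\kappa$-clean. This proves (i).

If the graph is disconnected, then each position of the braid is always occupied
by strands of one and the same component. Some two adjacent positions belong to
different components, and the generator between them does not occur. This proves
(ii).
\end{proof}

\subsection{Two inequalities}

For a red $\kappa$-clean state $Y$, put
$\phi(Y)=\sum_j|(Y-R^\kappa)_{a_1-b_j}|$. For a blue $\kappa$-clean state $Y'$, put
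$\phi'(Y')=\sum_i|(Y'-B^\kappa)_{a_i-b_1}|$.

\begin{lemma}\label{lem:run}
Let $\{\kappa,\kappa'\}=\{0,K\}$. If $Y$ is red $\kappa$-clean, then
\[ d(Y,R^{\kappa'})\ge K(q+E)+(p-2)\phi(Y), \]
and $d(Y,R^{\kappa'})=K(q+E)$ only if $Y=R^\kappa$. If $Y'$ is blue $\kappa$-clean,
then
\[ d(Y',B^{\kappa'})\ge K(p+E)+(q-2)\phi'(Y'), \]
and $d(Y',B^{\kappa'})=K(p+E)$ only if $Y'=B^\kappa$.
\end{lemma}

\begin{proof}
The vector $\delta=Y-R^\kappa$ is constant on the orbits of the red permutations,
and
\[ d(Y,R^{\kappa'})=\sum_\alpha|\delta_\alpha\pm K\varepsilon_\alpha|
\ge K(q+E)+\sum_{\varepsilon_\alpha=0}|\delta_\alpha|
          -\sum_{\varepsilon_\alpha\ne0}|\delta_\alpha| . \]
In each orbit, compare the number of roots that do not involve the red runner with
the number that do. The excess is $p-2$ for roots involving one red coordinate. It
is $\binom{p-1}{2}-(p-1)>0$ for the sums of two red coordinates, and $1$ for a root
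involving no red coordinate. So every orbit on which $\delta\neq0$ makes a positive
contribution, and the orbits of the roots $a_1-b_j$ contribute $(p-2)\phi(Y)$.
\end{proof}

\begin{lemma}\label{lem:junction}
Suppose that a word leads from the state $R^K$ to the state $B^K$. Suppose that it
visits a red $0$-clean state $Y$ and a blue $0$-clean state $Y'$, in either order.
Then it has at least $K(N+2E)+D$ mixed letters. If it has exactly that many, then
$Y=R$, $Y'=B$, and the visit to $Y$ comes first.
\end{lemma}

\begin{proof}
The entry of $Y$ at $a_i-b_j$ depends only on $j$, and we call it $f_j$. That of
$Y'$ depends only on $i$, and we call it $g_i$. Write $f^0_j$ and $g^0_i$ for the
corresponding entries of $R$ and $B$.

\smallskip
{\bf Case 1:} $Y$ is visited first.

We have $d(Y,Y')\ge\sum_{i,j}|f_j-g_i|$. This sum does not increase if every $f_j$
and $g_i$ is replaced by the nearest element of $\{0,1\}$. After that replacement,
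suppose that $l+t$ of the $f_j$ equal $1$ and that $k+s$ of the $g_i$ equal $0$.
Then $|t|\le\phi(Y)$ and $|s|\le\phi'(Y')$, and both are at most
$h:=\lceil q/2\rceil$. So
\begin{align*}
d(Y,Y')&\ge(k+s)(l+t)+(p-k-s)(q-l-t)\\
&=D+t(2k-p)+s(2l-q)+2st\\
&\ge D-(h+1)\bigl(\phi(Y)+\phi'(Y')\bigr).
\end{align*}
Adding the bounds of Lemma~\ref{lem:run} for $d(R^K,Y)$ and $d(Y',B^K)$, we find at
least
\[ K(N+2E)+D+(p-h-3)\bigl(\phi(Y)+\phi'(Y')\bigr) \]
mixed letters. Here $p-h-3\ge(p-8)/2>0$, which proves the bound. If the bound is
attained, then $\phi(Y)=\phi'(Y')=0$, so $d(Y,Y')\ge D$. The other two distances
must then take their least values, and Lemma~\ref{lem:run} gives $Y=R$ and $Y'=B$.

\smallskip
{\bf Case 2:} $Y'$ is visited no later than $Y$.

We count the letters for three disjoint sets of mixed roots.

For the extra roots we compare only the two end states. The total difference is
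$K\sum|\alpha(e)-\alpha(e')|=2KE-2K\eta$, because the sum of the two runners is the
only extra root that involves both.

For the $N-1$ roots $a_i-b_j$ that involve a runner we do the same. The difference
at such a root is at least $K(\alpha(e)-\alpha(e'))-1$, so the total is at least
$KN-(N-1)$.

At each remaining root $a_i-b_j$, the entry takes the values
$f_j^0,g_i,f_j,g_i^0$ in that order. So it changes at least
$|f^0_j-g_i|+|f_j-g_i^0|$ times. Among the $f_j^0$ with $j\ne l+1$, each of the
values $0,1$ occurs at least $(q-2)/2$ times. Among the $g_i^0$ with $i\ne k+1$,
each occurs at least $(p-2)/2$ times. So these roots account for at least
\[ \tfrac12(p-1)(q-2)+\tfrac12(q-1)(p-2)=pq-\tfrac32N+2 \]
letters.

By \eqref{eq:D}, the sum of the three counts exceeds $K(N+2E)+D$ by at least
\[ \tfrac12(pq-5N+5)-2K\eta=\tfrac12\bigl((p-5)(q-5)-20-4K\eta\bigr), \]
and this is positive by \eqref{eq:size}.
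\end{proof}

\section{The word $w_0$ and the set $\cW$}\label{sec:word}

Define
\[ C=4K(N+2E)+4D,\qquad M=2C+J+9 . \]

Start at a generic point satisfying \eqref{eq:R}. Choose $\lambda$ and $\rho$ with
$b_l<\lambda<a_1$ and $a_p<\rho<b_{l+1}$. Keeping all other coordinates fixed, move
the red runner as follows.
\begin{enumerate}
\item Go down to $\lambda$.
\item Go from $\lambda$ to $\rho$ and back, $M$ times.
\item Go up to $\lambda+K$.
\item Go from $\lambda+K$ to $\rho+K$ and back, $M$ times.
\item Go down to $\lambda$.
\item Go from $\lambda$ to $\rho$ and back, $M$ times.
\item Return to the starting point.
\end{enumerate}
The sequence of red crossings in this motion is a red \emph{band}. The red crossings
in step 3, and those in step 5, are its two \emph{runs}. Those in steps 2, 4 and 6
are its three \emph{stages}, which have \emph{levels} $0$, $K$ and $0$. Each stage
consists of $M$ \emph{sweeps}, one for each return trip. The first crossing of a
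sweep is its \emph{mark}. Note that the first and last crossings of a red band are
both crossings of the wall $a_k=a_{k+1}$. Mixed walls are crossed only in steps 3
and 5, with $K(q+E)$ crossings in each.

Blue bands are defined in the same way. We start at a point satisfying \eqref{eq:B},
move the blue runner, and take $a_k<\lambda<b_1$ and $b_q<\rho<a_{k+1}$. A blue band
begins and ends with a crossing of $b_l=b_{l+1}$.

A generic straight segment joins the chambers \eqref{eq:R} and \eqref{eq:B}. It
crosses $D$ mixed walls and no others.

\begin{definition}[The word $w_0$]
Starting in the chamber \eqref{eq:R}, perform the red motion, follow the segment to
\eqref{eq:B}, perform the blue motion, and follow the segment back. Then do all of
this a second time. Make the red and blue letters positive on the first circuit and
negative on the second. Give each mixed letter the sign for which $\im\alpha>0$ at
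the crossing, where $\alpha$ is $a_i-b_j$ or an extra root. The resulting word is
$w_0$.
\end{definition}

So $w_0$ has four bands, eight runs, twelve stages and exactly $C$ mixed letters.

\begin{lemma}\label{lem:trivial}
We have $w_0=_G1$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\cM(\cH)$ be the subset on which $2<\im a_i<3$ and $0<\im b_j<1$
for all $i,j$. Every mixed root has positive imaginary part under these conditions.
So $\Omega$ is homeomorphic to the product of the complements of the red arrangement
in $\C^p$ and of the blue arrangement in $\C^q$. By the choice of signs, the loop of
$w_0$ can be moved into $\Omega$ by changing imaginary parts only. The motion of a
runner is the same when read backwards, so the second band of each colour is the
inverse of the first. Hence both projections of the loop are null-homotopic. So the
loop is null-homotopic in $\Omega$, and (F1) applies.
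\end{proof}

\begin{lemma}\label{lem:rigid}
Let $z$ be a subword of a red band, regarded as a word in the Artin group of type
$\widetilde A_{p-1}$. Then every other word for the same element is longer than $z$.
\end{lemma}

\begin{proof}
We may assume that $z$ is positive. By exponent sums, any word for the same element
has length at least $|z|$, with equality only if it is positive. So by (F2) it is
enough to check that no defining relation applies to $z$. Index the generators by
$\Z/p$. The index goes up by one at each letter while the runner moves up, and down
by one while it moves down. It is repeated whenever the runner turns. So $z$ has no
two adjacent distinct commuting letters, and no subword $sts$ with $s\ne t$.
\end{proof}

From now on we regard words that represent the identity as closed galleries with
signed crossings, so that their letters are cyclically ordered.

\begin{definition}[The set $\cW$]\label{def:W}
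We define $\cW$ to be the set of closed words $w$ with the following properties.
\begin{itemize}
\item[(W1)] The red letters of $w$ form the same cyclic sequence of signed wall
crossings as those of $w_0$, and so do the blue letters. There are exactly $C$ mixed
letters.
\item[(W2)] The four bands lie in disjoint arcs of $w$, in the same cyclic order as
in $w_0$.
\item[(W3)] Every clean mark of $w$ is standard.
\end{itemize}
By (W1), we may speak of the bands, runs, stages, sweeps and marks of $w$. A mark in
a red stage of level $\kappa$ is called \emph{clean} if the state at that letter is
red $\kappa$-clean, and \emph{standard} if that state is $R^\kappa$. The definitions
for blue marks are the same.
\end{definition}

Clearly $w_0\in\cW$, and every word in $\cW$ has length $|w_0|$.

\begin{lemma}\label{lem:tight}
Let $w\in\cW$. Then each stage of $w$ has at least $M-C$ clean marks. If $\mu,\mu'$
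are clean marks in consecutive stages, then the number of mixed letters on the arc
from $\mu$ to $\mu'$ is exactly the distance between their states.
\end{lemma}

\begin{proof}
At most $C$ sweeps of a stage are interrupted by mixed letters. The marks of the
others are clean by Lemma~\ref{lem:clean}\,(i). Now choose one clean mark in each
stage, including $\mu$ and $\mu'$. By (W2) and (W3), their states in cyclic order are
$R,R^K,R,B,B^K,B$, taken twice. The twelve distances between consecutive states add
up to $C$. So none of the twelve arcs has a mixed letter to spare.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofs}

Both results of the introduction follow from the next statement.

\begin{theorem}\label{thm:details}
Let $w\in\cW$, and let $u$ be a subword of $w$ that has length at most $J$ or
parabolic length less than $K$. Let $v$ be any word with $v=_Gu$ and $|v|\le|u|$. Then
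the word $w'$ obtained from $w$ by replacing $u$ by $v$ lies in $\cW$.
\end{theorem}

Indeed, by the choice of $J$ and $K$, every word derived from $w_0$ by rules of $\cR$
lies in $\cW$, and so has length $|w_0|$. With Lemma~\ref{lem:trivial}, this proves
Theorem~\ref{thm:main}.

For Corollary~\ref{cor:main}, let $G$ be the Euclidean parabolic subgroup of $G'$. A
word over the generators of $G$ whose letters generate a spherical subgroup is proper.
So, for suitable $J$, Theorem~\ref{thm:details} applies to every left hand side $u$
that occurs in a word of $\cW$, and it shows that $u$ is geodesic in $G$. Standard
parabolic subgroups are convex in the word metric \cite{CP}. Hence $u$ is geodesic in
$G'$, and the right hand side of the rule is also a word over the generators of $G$.
So once again we never leave $\cW$.

It remains to prove Theorem~\ref{thm:details}, and we keep its notation from now on.
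The plan is to enclose $u$ in an arc $\gamma$ between two standard marks
(Proposition~\ref{prop:arc}). We then show that the rewritten arc must still visit
certain clean states (Proposition~\ref{prop:visit}). The inequalities of
Section~\ref{sec:states} will leave no room for a change in the properties that define
$\cW$.

\begin{proposition}\label{prop:arc}
The subword $u$ lies in an arc $\gamma$ of $w$ whose ends are clean marks outside $u$,
and which is of one of the following kinds.
\begin{itemize}
\item[(a)] Its ends lie in the two stages adjacent to a single run.
\item[(b)] Its ends lie in the two stages of level $0$ of a band, and it contains the
stage of level $K$ between them.
\item[(c)] Its ends lie in the stages of level $K$ of two consecutive bands, and it
contains the two stages of level $0$ between them.
\end{itemize}
\end{proposition}

\begin{proof}
A red run crosses $K$ walls parallel to $a_{k+1}=a_1$, and likewise for a blue run. So
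if $u$ contains a whole run then $|u|\le J$, by \eqref{eq:parallel}. Since $M-C>J$,
both stages adjacent to that run have clean marks outside $u$. This gives (a).

If $u$ contains no whole run, then it lies between the first letter of some run and
the last letter of the next run. Choose clean marks in the stage just before the first
of these runs and in the stage just after the second. This gives (b) if the runs belong
to the same band, and (c) if not.
\end{proof}

We call the stages that lie strictly between the two end stages of $\gamma$ its
\emph{inner} stages. There are none in (a), one in (b) and two in (c). Let $\gamma'$ be
the arc of $w'$ that corresponds to $\gamma$.

By (W2), $u$ meets at most one band of each colour. So Lemma~\ref{lem:rigid} shows that
$v$ has at least as many red letters as $u$, and at least as many blue letters. Since
$|v|\le|u|$, we obtain:
\begin{itemize}
\item[($*$)] The word $v$ has no more mixed letters than $u$. If it has equally many,
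then $u$ and $v$ have identical red projections and identical blue projections.
\end{itemize}
At this point $v$ might still trade mixed letters for red or blue ones, so the next
argument makes no assumption about the form of its projections.

\begin{proposition}\label{prop:visit}
If $\gamma$ has a red inner stage of level $\kappa$, then $\gamma'$ visits a red
$\kappa$-clean state. The same holds for blue.
\end{proposition}

\begin{proof}
If some clean mark of the stage lies outside $u$, then there is nothing to prove.
Otherwise, by Lemma~\ref{lem:tight}, $u$ contains at least $M-C-1\ge C+8$ complete
sweeps of the stage.

Let $X=\sigma_1\cdots\sigma_{p-1}\sigma_{p-1}\cdots\sigma_1$. Relative to the red
$\kappa$-walls, the runner passes back and forth across the other $p-1$ strands, and
turns only when it is beyond all of them. So the red $\kappa$-braid of a band is a
subword of a power of $X$ or of $X^{-1}$. Hence the red $\kappa$-braid of $u$ has the
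form $y_1X^{\pm m}y_2$, where $m\ge C+8$ and $y_1,y_2$ are subwords of $X^{\pm1}$. Each
$y_i$ is a product of at most three split words.

Suppose that $v$ visits no red $\kappa$-clean state. By ($*$) it has at most $C$ mixed
letters. So by Lemma~\ref{lem:clean}\,(ii) its red $\kappa$-braid is a product of at
most $C+1$ split words. This braid is equal to that of $u$, so $X^m$ is equal to a
product of at most $C+7$ split words.

Now $\Delta^2=X\Delta_0^2$, where $\Delta_0^2$ is the full twist on the last $p-1$
strands and commutes with $X$. So $\Delta^{2m}=X^m\Delta_0^{2m}$ is a product of at most
$C+8$ split words. By (F3) we have $m\le C+7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:details}]
The states outside $v$ are unchanged. We treat the three kinds of arc in turn. In the
first two we may assume that the band is red.

\smallskip
{\bf Case (a).} The arc $\gamma'$ joins the states $R$ and $R^K$, so it has at least
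$K(q+E)$ mixed letters. By Lemma~\ref{lem:tight}, $\gamma$ has exactly that many. So
($*$) gives (W1) for $w'$. Neither $u$ nor $v$ has a blue letter, so (W2) holds.

Let $Y$ be the state at a clean mark of level $\kappa$ in $v$. One end of $\gamma'$ is
the standard state of the other level, and its distance from $Y$ is at most $K(q+E)$. So
$Y=R^\kappa$ by Lemma~\ref{lem:run}, and (W3) holds.

\smallskip
{\bf Case (b).} Both ends of $\gamma'$ have state $R$. By
Proposition~\ref{prop:visit}, $\gamma'$ visits a red $K$-clean state. So by
Lemma~\ref{lem:run} it has at least $2K(q+E)$ mixed letters, which is the number on
$\gamma$. As before, (W1) and (W2) follow from ($*$). Since the bound is attained,
Lemma~\ref{lem:run} shows that every red $K$-clean state on $\gamma'$ is equal to $R^K$.
All marks in $v$ belong to the inner stage, so (W3) holds.

\smallskip
{\bf Case (c).} Reading the arc backwards if necessary, we may assume that it leads from
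$R^K$ to $B^K$. By Lemma~\ref{lem:tight}, $\gamma$ has exactly $K(N+2E)+D$ mixed
letters. By Proposition~\ref{prop:visit} and Lemma~\ref{lem:junction}, $\gamma'$ has at
least that many. So ($*$) gives (W1), and $\gamma'$ attains the bound of
Lemma~\ref{lem:junction}.

We may apply that lemma to any red $0$-clean state and any blue $0$-clean state on
$\gamma'$. It shows that they are $R$ and $B$, visited in that order. All marks in $v$
belong to the two inner stages, so (W3) holds.

For (W2) we must show that the red band ends before the blue band begins. The arc
$\gamma'$ passes through $R^K,R,B,B^K$, and every entry of the state is monotone on each
of the three legs. Three of the entries take the following values.
\[
\begin{array}{c|cccc}
 & R^K & R & B & B^K\\ \hline
a_{k+1}-b_l & K+1 & 1 & 1 & 1\\
a_k-b_l & 1 & 1 & 0 & 0\\
a_k-b_{l+1} & 0 & 0 & 0 & -K
\end{array}
\]
So along $\gamma'$ the first entry is always at least $1$, the third is always at most
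$0$, and the second changes exactly once, from $1$ to $0$.

The last letter of the red band crosses the wall $a_k=a_{k+1}$. The first two entries
agree there, so the second entry is $1$. The first letter of the blue band crosses the
wall $b_l=b_{l+1}$. The last two entries agree there, so the second entry is $0$. Hence
the red letter comes before the blue one, and (W2) holds.

\smallskip
In every case $w'\in\cW$.
\end{proof}

\end{document}
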